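# Critical values of the Staver–Levin forest model with long range interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each site of the Staver–Levin forest model carries grass, a sapling or a tree, and saplings mature at a rate $\omega$ that decreases with the local density of grass. Durrett and Zhang gave sufficient conditions for survival when the range $L$ is large. We give conditions that are asymptotically sharp for every nonincreasing $\omega$, in every dimension. As $L\to\infty$, the critical birth rate for a nontrivial stationary distribution converges to the threshold at which a mean-field forest can hold a flat boundary in *some* direction. The critical rate for survival from a finite set converges to the threshold at which one forest can do so in *every* direction. For a step function $\omega$, both limits are computed from a scalar integral equation. In $d\ge2$ they can differ, which does not happen in Krone's model.

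## 1. Introduction

Staver, Archibald and Levin [16, 17] explained the bimodal distribution of tropical tree cover by a feedback: grass carries fire, and fire keeps saplings from becoming trees. Their equations for the fractions $G,S,T$ of grass, saplings and trees are
$$S'=\beta GT-(\omega(G)+\mu)S,\qquad T'=\omega(G)S-\nu T,\qquad G=1-S-T.$$
Here $\mu\ge\nu>0$, and $\omega:[0,1]\to[0,\infty)$ is nonincreasing.

Durrett and Zhang [6] introduced the corresponding particle system $\chi_t:\mathbb Z^d\to\{0,1,2\}$, with $0=$ grass, $1=$ sapling and $2=$ tree. Fix $\kappa>0$, and let $f_i(x,L)$ be the fraction of type $i$ in $x+[-L,L]^d$. The transitions at $x$ are:

- $0\to1$ at rate $\beta f_2(x,L)$,
- $1\to2$ at rate $\omega(f_0(x,\kappa L))$,
- $1\to0$ at rate $\mu$, and $2\to0$ at rate $\nu$.

We call types 1 and 2 *woody* and put $h(r)=\omega(1-r)$. A sapling lies in its own neighborhood, so the value $h(0)$ is never used, and we may assume $h(0)=h(0+)$.

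The process is attractive and monotone in $\beta$. Let $\beta_s(L)$ be the critical value for the existence of a nontrivial stationary distribution. Let $\beta_f(L)$ be the critical value for survival, with positive probability, from some finite set of woody sites. When $\omega$ is constant we have Krone's model [12], for which Foxall [9] proved that the two kinds of survival are equivalent; see also [4].

The main theorem of [6] shows that both kinds of survival occur for large $L$ if
$$\beta>\beta_{\rm lin}:=\nu(\mu+h(0))/h(0)\in(0,\infty],$$
that is, if the all-grass state is linearly unstable. This is sharp for Krone's model. It is not sharp in general, since Theorem 3 of [6] gives step functions $\omega$ for which there is survival below $\beta_{\rm lin}$. The extinction result in [6] uses only the largest value of $\omega$, so a gap remains between the conditions for survival and for extinction. We close this gap.

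Suppose a single site is seeded at a constant rate $b$ and matures at a constant rate $w$. In equilibrium it is woody, respectively a tree, with probability
$$\mathsf U(b,w)=\frac{b}{b+\bar\mu(w)},\qquad \mathsf T(b,w)=\frac{w}{\nu+w}\,\mathsf U(b,w),\qquad\text{where }\bar\mu(w)=\nu\,\frac{\mu+w}{\nu+w}.\tag{1}$$
Let $J$ and $K$ be the uniform densities on $[-1,1]^d$ and $[-\kappa,\kappa]^d$. For $\phi=(a,r):\mathbb R^d\to\mathbb R^2$ define
$$\Psi_\beta\phi=\bigl(J*\mathsf T(\beta a,h(r)),\ K*\mathsf U(\beta a,h(r))\bigr),\tag{2}$$
where $a$ and $r$ are first truncated to $[0,1]$. Think of $a$ as the local tree density and $r$ as the local woody density. Fixed points of $\Psi_\beta$ correspond to steady states of the integro-differential equation in [6] (see also [15]). Inequalities between vectors are coordinatewise, and a scalar is identified with the vector having two equal coordinates.

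A *profile* is a bounded nonincreasing function $\phi:\mathbb R\to\mathbb R^2$, and its *plateau* is $\phi(-\infty)$. Given a unit vector $e$, we identify $\phi$ with $x\mapsto\phi(x\cdot e)$. Then (2) becomes a one-dimensional map $\Psi^e_\beta$, whose kernels $J_e,K_e$ are the marginals of $J,K$ in direction $e$. Let
$$\mathcal P_\beta(e)=\{\phi(-\infty):\ \phi\text{ a profile},\ \phi\le\Psi^e_\beta\phi,\ \phi(+\infty)=0\}\setminus\{0\}.$$
These are the forest levels that can hold a boundary against grass in direction $e$. With $\inf\emptyset=\infty$, put
$$\beta_s=\inf\Bigl\{\beta:\bigcup_e\mathcal P_\beta(e)\ne\emptyset\Bigr\},\qquad\beta_f=\inf\Bigl\{\beta:\bigcap_e\mathcal P_\beta(e)\ne\emptyset\Bigr\}.\tag{3}$$

**Theorem 1.** *For every $d\ge1$, $\kappa>0$ and nonincreasing $\omega$, we have $\beta_s\le\beta_f\le\beta_{\rm lin}$. For fixed $\beta$ and all large $L$, the following hold.*

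*(i) If $\beta>\beta_s$, there is a translation invariant stationary distribution containing all three types. Its tree density is bounded below uniformly in $L$.*

*(ii) If $\beta<\beta_s$, then from any initial configuration, almost surely each site is $0$ at all large times.*

*(iii) If $\beta>\beta_f$, the process survives with positive probability from some finite set. If $h(0)>0$, any nonempty set will do.*

*(iv) If $\beta<\beta_f$, the process dies out almost surely from every finite set.*

*Consequently $\beta_s(L)\to\beta_s$ and $\beta_f(L)\to\beta_f$ as $L\to\infty$.*

We do not assume that $\omega$ is continuous or positive, and the ODE may have any number of equilibria. The theorem does not address $\beta=\beta_s$ or $\beta=\beta_f$, and it gives no rate of convergence. Since $\beta_f\le\beta_{\rm lin}$, it contains the main theorem of [6]. In $d=1$ we have $\beta_s=\beta_f$ by symmetry.

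Survival in bistable long range models was tied to the sign of a wave speed by Neuhauser [14]. Durrett and Ma [5] did this for a two-type forest model. The distinction between some direction and every direction was seen in simulations of the quadratic contact process by Liu, Guo and Evans [13]. For a long range version of that process, Bessonov and Durrett [2] proved that one positive speed gives a stationary distribution. They conjectured that one negative speed forces extinction from finite sets. Part (iv) is the counterpart of that conjecture for the present model.

### 1.1. Survival when $\omega$ is a step function

As in [6], let $h(r)=\omega_1$ for $r\le\delta_0$ and $h(r)=\omega_0$ for $r>\delta_0$, where $\omega_0>\omega_1\ge0$ and $0<\delta_0<1$. Let $w(x)=\omega_0$ for $x<0$ and $w(x)=\omega_1$ for $x\ge0$. For $\beta<\beta_{\rm lin}$, let $a_{\beta,e}$ be the largest solution of the scalar equation
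$$a=J_e*\mathsf T(\beta a,w),\tag{4}$$
and put
$$\Delta_\beta(e)=\bigl(K_e*\mathsf U(\beta a_{\beta,e},w)\bigr)(0).$$
Write $R_0=\beta\omega_0/(\nu(\mu+\omega_0))$. If $R_0>1$, let $T_*$ be the positive root of $\mathsf T(\beta T_*,\omega_0)=T_*$. Let $a^\circ\in(0,T_*)$ be the unique root of
$$\int_0^{a^\circ}\mathsf T(\beta a,\omega_1)\,da+\int_{a^\circ}^{T_*}\mathsf T(\beta a,\omega_0)\,da=\frac{T_*^2}{2}.\tag{5}$$

**Theorem 2.** *(a) Let $\beta(e)=\beta_{\rm lin}\wedge\inf\{\beta<\beta_{\rm lin}:\Delta_\beta(e)>\delta_0\}$. Then $\beta_s=\inf_e\beta(e)$ and $\beta_f=\sup_e\beta(e)$.*

*(b) If $R_0>1$ and $\beta<\beta_{\rm lin}$, then $\Delta_\beta(e)\ge\frac12\mathsf U(\beta a^\circ,\omega_0)$ for all $d,e,\kappa$. Moreover*
$$\lim_{\kappa\to0}\Delta_\beta(e)=\frac{\mathsf U(\beta a^\circ,\omega_0)+\mathsf U(\beta a^\circ,\omega_1)}2,\qquad\lim_{\kappa\to\infty}\Delta_\beta(e)=\frac12\Bigl(1-\frac1{R_0}\Bigr).$$

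*(c) Let $R_0>1$, and compute $a^\circ$ with $\omega_1=0$. If $\delta_0<\frac12\mathsf U(\beta a^\circ,\omega_0)$, then $\beta>\beta_f$ for all $d,\kappa,\omega_1$. This bound on $\delta_0$ is positive and is at least $\frac12-\frac1{R_0}$.*

For comparison, Theorem 3 of [6] requires $R_0>2^d$ and $\delta_0<2^{-d}S_0$, where $S_0<1-2^d/R_0$. Part (c) contains that result. It also lowers the condition on $R_0$ to $R_0>1$, which is necessary by Theorem 2 of [6].

Our last result shows that the equivalence proved by Foxall fails once $\omega$ depends on the grass.

**Theorem 3.** *Let $d\ge2$, $\kappa>1$, $\omega_0>0$, $N>1$, and*
$$\frac12+\frac1{2\kappa}<\delta_1<\delta_2<1-\frac12\Bigl(1-\frac1\kappa\Bigr)^2.$$
*There is an $\omega_1>0$ with the following property. If $h$ is nondecreasing, $h\le\omega_1$ on $[0,\delta_1]$ and $h=\omega_0$ on $[\delta_2,1]$, then $0<\beta_s<\infty$ and $\beta_f\ge N\beta_s$.*

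For $\beta_s<\beta<\beta_f$ and large $L$, there is then a nontrivial stationary distribution although every finite forest dies. Such behavior is known for Toom-type rules that confine the process to a rectangle (see the discussion in [2]). Here $h$ may be smooth and strictly positive, so a single tree can reach any finite configuration.

### 1.2. Sketch of the proof of Theorem 1

(i) *Relaxation.* Over a window of time, each site can be compared with an independent three-state chain. This bounds the local densities by $\Psi_\beta$ applied to their recent past, and no hydrodynamic limit or dual process is needed.

(ii) *Advancing profiles.* A slight increase in $\beta$ turns an approximate subsolution into a strict one, which can be moved forward. These play the role of the test functions in [6].

(iii) *Retreating profiles.* Below the thresholds there are no approximate subsolutions. Weinberger's recursion [19] then produces strict supersolutions. Below $\beta_f$ we get a finite chain of levels, each retreating to the next in its own direction.

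(iv) *Erosion.* A multiscale argument shows that such a chain is stable under rare defects.

(v) *Block construction.* We combine these steps, and finish the extinction proofs by comparison with a subcritical Krone model.

Steps (i)–(v) occupy Sections 2–6. Theorems 2 and 3 are proved in Sections 7 and 8.

## 2. Graphical representation and relaxation lemma

From now on the sites are the points of $\mathbb Z^d/L$. For $x\in\mathbb R^d$, let $a_t(x)$ be the fraction of trees in $x+[-1,1]^d$, and $r_t(x)$ the fraction of woody sites in $x+[-\kappa,\kappa]^d$. Put $\Phi_t=(a_t,r_t)$. For every configuration,
$$|\Phi_t(x)-\Phi_t(y)|\le C(|x-y|+1/L).\tag{6}$$
We use the Euclidean norm on $\mathbb R^d$ and the maximum norm on pairs. Put $\rho=\sqrt d\,(1\vee\kappa)$ and $\pi=(\mathsf T,\mathsf U)$. The map $\Psi=\Psi_\beta$ is monotone and has range $\rho$. There is a $\Lambda\ge1$, depending only on $d$ and $\kappa$, such that every $\Psi\phi$ is $\Lambda$-Lipschitz.

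Each site $x$ carries four independent Poisson processes of marks, indexed by $t\in\mathbb R$:

- At rate $\nu$, the site is set to 0.
- At rate $\mu-\nu$, a 1 is changed to 0.
- At rate $\beta$, a mark has a uniform label in $[0,\beta]$. It changes 0 to 1 if the label is below $\beta a_{t-}(x)$.
- At rate $h(1)$, a mark has a uniform label in $[0,h(1)]$. It changes 1 to 2 if the label is below $h(r_{t-}(x))$.

This couples all initial configurations monotonically. We use the standard *finite speed of propagation*: for fixed $L$, the probability that the states in a bounded space-time set depend on $\chi_0$ outside the ball of radius $R$ tends to 0 as $R\to\infty$. By the *full process* we mean the one with $\chi_t\equiv2$ for $t\le0$.

**Lemma 2.1 (Relaxation lemma).** *Given $\varepsilon>0$, there are $0<\eta<\tau$ and $c>0$ such that, for large $L$, the unit cubes of space-time can be declared good or bad as follows. The status of a cube is determined by the marks within a distance of it that does not depend on $L$. Each cube is bad with probability at most $e^{-cL^d}$. Suppose $(x,t)$ is in a good cube and $t\ge\tau$, and let*
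$$W=\{(y,s):|y-x|\le\rho,\ t-\tau\le s\le t-\eta\}.$$
*Then for every initial configuration and every measurable $\phi$:*

*(a) if $\Phi_s(y)\le\phi(y)-\varepsilon$ on $W$, then $\Phi_t(x)\le\Psi\phi(x)+\varepsilon$;*

*(b) if $\Phi_s(y)\ge\phi(y)+\varepsilon$ on $W$, then $\Phi_t(x)\ge\Psi\phi(x)-\varepsilon$.*

*For the full process, (b) holds without the restriction $t\ge\tau$.*

*Proof.* Let $\mathcal G$ be a finite grid in $[0,1]$ of mesh at most $\varepsilon/2$, containing 0 and 1. Choose $\tau_0$ with $e^{-\nu\tau_0}\le\varepsilon/8$. Let $\eta$ be small, put $\tau=\tau_0+2\eta$, and tile $\mathbb R^d$ by cubes $Q$ of side $\eta$.

Take $t'\in\eta\mathbb Z$, $(a,r)\in\mathcal G^2$ and $i\in\{0,2\}$. Start each site $y$ in state $i$ at time $t'-\tau_0$, and run it with its own marks and the constant thresholds $\beta a$ and $h(r)$. Call its state at time $t'$ $\zeta(y)$. These states are independent. A mark of the first kind erases the past, so $\zeta(y)$ is within $\varepsilon/8$ of equilibrium in total variation.

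Call a unit cube good if the following hold for all $Q$ within distance $\rho$ of it, all $t'$ within $2\eta$ of its time interval, and all $(a,r,i)$:

- the fractions of trees and of woody sites of $\zeta$ in $Q$ are within $\varepsilon/4$ of $\pi(\beta a,h(r))$;
- at most a fraction $\varepsilon/4$ of the sites in $Q$ have a mark during $[t',t'+2\eta]$.

The number of conditions does not depend on $L$. For small $\eta$, Hoeffding's inequality gives the probability bound.

To prove (a), take $t'\in(t-2\eta,t-\eta]$ and a cube $Q$ contained in one of the two neighborhoods of $x$. Take the coordinatewise maximum of $\Phi_s(y)$ over $y\in Q$ and $s\in[t-\tau,t-\eta]$, and round it up to $(a,r)\in\mathcal G^2$. By (6), $(a,r)\le\phi(y)\wedge1$ for all $y\in Q$ when $\eta$ is small and $L$ is large. By monotonicity, $\chi_{t'}\le\zeta$ on $Q$, with $i=2$. So at time $t$ the two fractions in $Q$ are at most $\inf_Q\pi(\beta\phi^a,h(\phi^r))+\varepsilon/2$, where $\phi^a,\phi^r$ are the truncated coordinates of $\phi$. Now average over $Q$. Boundary cubes and lattice effects contribute $O(\eta)+o(1)\le\varepsilon/2$.

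Part (b) is the same, with minima and $i=0$. In the full process $\chi\ge\zeta$ holds automatically up to time 0, which gives the last claim. ∎

Put $V=\rho/\eta$. The next lemma lets us move a strict supersolution or subsolution slowly.

**Lemma 2.2.** *Let $\psi_s:\mathbb R^d\to\mathbb R^2$ satisfy $|\psi_s-\psi_{s'}|\le\varepsilon$ whenever $|s-s'|\le\tau$. Let $t>t_0\ge\tau$, and suppose that all unit cubes meeting*
$$\mathcal C=\{(y,s):t_0-\tau\le s\le t,\ |y-x|\le V(t-s)\}$$
*are good.*

*(a) If $\Psi\psi_s\le\psi_s-4\varepsilon$ for all $s$, and $\Phi\le\psi-2\varepsilon$ on $\mathcal C\cap\{s\le t_0\}$, then $\Phi_t(x)\le\psi_t(x)-3\varepsilon$.*

*(b) If $\Psi\psi_s\ge\psi_s+4\varepsilon$ for all $s$, and $\Phi\ge\psi+2\varepsilon$ on $\mathcal C\cap\{s\le t_0\}$, then $\Phi_t(x)\ge\psi_t(x)+3\varepsilon$.*

*For the full process, (b) holds for any $t_0<t$.*

*Proof.* We prove (a) by induction over time steps of length $\eta$. If $(y,s)\in\mathcal C$ and $s>t_0$, then its window $W$ lies in $\mathcal C$. On $W$ we have $\Phi_{s'}\le\psi_{s'}-2\varepsilon\le\psi_s-\varepsilon$. Hence $\Phi_s(y)\le\Psi\psi_s(y)+\varepsilon\le\psi_s(y)-3\varepsilon$. Part (b) is symmetric. ∎

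## 3. Advancing profiles

We begin with some consequences of (1). We have $\nu\le\bar\mu\le\mu$, and $\pi$ is nondecreasing in both arguments and concave in $b$. Also
$$\partial_b\pi\le\Bigl(\frac{w}{\nu(\mu+w)},\frac1\nu\Bigr),\qquad\partial_w\pi\le Cb,\qquad\mathsf U\ge\frac b{b+\mu}.\tag{7}$$
If $\beta<\beta'$ and $0\le a\le1$, then
$$\pi(\beta'a,w)\ge(1+\gamma)\,\pi(\beta a,w),\qquad\gamma=\frac{(\beta'-\beta)\nu}{\beta(\beta'+\nu)}.\tag{8}$$
There is a $c_0>0$, independent of $e$, such that every nonincreasing $f\ge0$ satisfies
$$J_e*f(x)\ge c_0f(x-\tfrac12),\qquad J_e*f\ge\tfrac12f,\qquad\tfrac12f(x)\le K_e*f(x)\le f(x-\rho).\tag{9}$$

A profile $\psi$ is *advancing* in direction $e$, with *margin* $\varepsilon>0$, if:

- it is $\Lambda$-Lipschitz and $\Psi^e\psi\ge\psi+\varepsilon$;
- it equals $-\varepsilon$ on a right half-line;
- it equals its plateau $p=(p^a,p^r)$ on a left half-line, and $p^a>0$.

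In this case $\psi_+\le\Psi^e\psi_+$, so $p_+\in\mathcal P_\beta(e)$.

To construct such a profile it is enough to find a profile $\phi$ with $\Psi^e\phi\ge\phi+\varepsilon$, which is constant with $\phi^a>0$ on a left half-line, and has $\phi^a\le0$ on a right half-line. Indeed, $\psi=\Psi^e\phi-\varepsilon\ge\phi$ is then advancing. Its plateau is determined by that of $\phi$.

**Lemma 3.1.** *If $\beta>\beta_{\rm lin}$, there are advancing profiles in all directions, with a common margin and plateau. Hence $\beta_f\le\beta_{\rm lin}$.*

*Proof.* Choose $\lambda>1$ and $\sigma\in(0,1)$ with $\mathsf T(\beta a,h(0))\ge\lambda a$ for $0\le a\le\sigma$. Let $f(x)=((1-x/R)\wedge1)\vee(-1)$, with $R\ge2\rho$ large. We bound $\lambda J_e*f_+-f$ from below on three intervals.

- For $x\le R/2$ it is at least $(\lambda-1)/2-\lambda\rho/R>0$.
- For $R/2\le x\le R+\frac14$, Jensen's inequality gives $J_e*f_+\ge f_+$. By (9), the quantity is at least $(\lambda-1)c_0/(4R)$.
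- For $x\ge R+\frac14$ it is at least $1/(4R)$.

So $\phi=(\sigma f,-1)$ has the required properties, uniformly in $e$. ∎

Now let $\beta<\beta_{\rm lin}$. Fix $\bar w>h(0)$ with $\lambda:=\beta\bar w/(\nu(\mu+\bar w))<1$, and fix $r_0\in(0,1)$ with $h(r_0)\le\bar w$. Put $\mathbf v=(1,v)$, where $v=1\vee\beta/(\nu\lambda)$. By (7),
$$\pi(\beta a,w)-\pi(\beta a',w)\le\lambda(a-a')\mathbf v\qquad\text{for }0\le a'\le a,\ w\le\bar w.\tag{10}$$

The next lemma lowers a profile by a multiple of $\mathbf v$, in the manner of Fife and McLeod [8]. Some preparation is needed, because trees may be locally supercritical at places where there are almost no seeds.

**Lemma 3.2.** *Let $\beta<\beta_{\rm lin}$, $\beta'>\beta$ and $0<\theta<1$. The following holds for all small $\varepsilon$. Suppose a profile $\phi\ge0$ equals $p\not\le\theta$ on a left half-line, is at most $\varepsilon$ on a right half-line, and satisfies*
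$$\phi\le\Psi^e_\beta\phi+\varepsilon.\tag{11}$$
*Then for $\beta'$ there is an advancing profile in direction $e$ with margin $\varepsilon$. Its plateau depends on $p$, but not otherwise on $\phi$ or $e$.*

*Proof.* Replacing $\phi$ by $\phi\wedge1$, we may assume $\phi=(a,r)\le1$. Constants below do not depend on $\phi$, $e$ or $\varepsilon$.

*Step 1: making the two coordinates comparable.* Let $n=\lceil2\rho\rceil$ and $c_1=\beta/(2(\beta+\mu))$. Define
$$a_0=a,\qquad a_{i+1}=a_i\vee J_e*\mathsf T(\beta a_i,h(r)),\qquad\hat a=a_n,\qquad\hat r=r\vee c_1\hat a.$$
By (7) and (9), $K_e*\mathsf U(\beta\hat a,h(\hat r))\ge c_1\hat a$. With monotonicity, this shows that $\hat\phi=(\hat a,\hat r)$ satisfies (11). If $\varepsilon\le r_0$, then (10) shows that $\hat a\le\varepsilon$ on a right half-line. On a left half-line $\hat\phi$ is a constant determined by $p$.

We claim there is a $c_2>0$ such that
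$$h(\hat r(x))>\bar w\quad\Longrightarrow\quad\hat a(x)\ge c_2.\tag{12}$$
The hypothesis gives $\hat r(x)>r_0$. If $\hat r(x)=c_1\hat a(x)$, we are done. Otherwise $\hat r(x)=r(x)$, so $h(r)\ge\bar w>0$ on $(-\infty,x]$. By (7), (9) and (11),
$$r_0\le(\beta/\nu)\,a(x-\rho)+\varepsilon,$$
so $a(x-\rho)$ is bounded below. For $y\le x$, (9) gives
$$a_{i+1}(y)\ge c_0\mathsf T\bigl(\beta a_i(y-\tfrac12),\bar w\bigr)\ge c\,a_i(y-\tfrac12).$$
Hence $\hat a(x)\ge c^na(x-\rho)$, which proves (12).

*Step 2: lowering the profile.* Take $\gamma$ from (8). Put $\lambda'=(1+\lambda)/2$, $\sigma=2\varepsilon/(1-\lambda')$, and
$$\phi^*=(a^*,r^*)=(1+\gamma)(\hat\phi-\sigma\mathbf v).$$
Let $C_1=v(1+\gamma)/\gamma$. Wherever a coordinate of $\hat\phi$ is at least $C_1\sigma$, passing to $\phi^*$ does not decrease it. We claim that, with truncated arguments,
$$\pi(\beta a^*,h(r^*))\ge\pi(\beta\hat a,h(\hat r))-\lambda'\sigma\mathbf v.\tag{13}$$

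First replace $\hat a$ by $a^*$, whose truncation is at least $\hat a-\sigma$. Where $h(\hat r)\le\bar w$, this costs at most $\lambda\sigma\mathbf v$, by (10). Elsewhere it costs nothing, by (12), once $C_1\sigma\le c_2$.

Next replace $\hat r$ by $r^*$. There is a loss only where $\hat r<C_1\sigma$, and there $\hat a\le C_1\sigma/c_1$. By (7) the loss is at most $C\sigma\,(h(C_1\sigma)-h(0))=o(\sigma)$. This proves (13) for small $\varepsilon$.

Combining (8), (13) and (11),
$$\Psi^e_{\beta'}\phi^*\ge(1+\gamma)(\hat\phi-\varepsilon-\lambda'\sigma\mathbf v)\ge\phi^*+\varepsilon.$$
Since $\sigma>\varepsilon$, we have $a^*<0$ on a right half-line. Finally, (11) gives $p^r\wedge1\le\beta p^a/\nu+\varepsilon$, so $p\not\le\theta$ forces $p^a\ge c\theta>\sigma$. Thus $a^*$ is a positive constant on a left half-line. The remark before Lemma 3.1 completes the proof. ∎

**Lemma 3.3.** *If $\beta>\beta_s$, there is an advancing profile in some direction. If $\beta>\beta_f$, there are advancing profiles in all directions, with a common margin and plateau.*

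*Proof.* By Lemma 3.1 we may assume $\beta\le\beta_{\rm lin}$. Choose $\beta''<\beta$ above the relevant threshold. Let $p$ belong to $\mathcal P_{\beta''}(e)$ for one $e$, respectively for all $e$. If $\phi$ is a corresponding profile, then $(\phi+\varepsilon/2)\wedge p$ satisfies the hypotheses of Lemma 3.2 for the pair $\beta''<\beta$. ∎

## 4. Retreating profiles

A profile $\psi$ is *retreating from $p$ to $p'$* in direction $e$, with margin $\varepsilon$, if it is $\Lambda$-Lipschitz and
$$\Psi^e\psi\le\psi-\varepsilon,\qquad\psi=p\text{ on }(-\infty,0],\qquad\psi(+\infty)=p'.$$
Since $\Psi^e=\Psi^{-e}$, profiles of either kind that work for $e$ also work for $-e$.

**Lemma 4.1.** *Let $\beta<\beta_f$. There are $\varepsilon>0$ and a vector $q\ge\varepsilon$ with $h(q^r)\le\bar w$ such that the following hold, with margin $\varepsilon$.*

*(a) There are vectors $q=p_1\le\dots\le p_{m+1}=(2,2)$ and directions $e_1,\dots,e_m$, with a profile retreating from $p_{j+1}$ to $p_j$ in direction $e_j$ for each $j$.*

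*(b) If $\beta<\beta_s$, then in every direction there is a profile retreating from $(2,2)$ to $q$.*

*Proof.* Choose $\beta'\in(\beta,\beta_f)$, with $\beta'<\beta_s$ if $\beta<\beta_s$. Put $\theta=r_0/(2v)$. For small $\varepsilon$, let $\sigma=2\varepsilon/(1-\lambda)$ and $q=\sigma\mathbf v$.

Let $\tilde\Psi$ be $\Psi^e_\beta$ with $h$ replaced by the Lipschitz function $\tilde h(r)=\varepsilon^{-1}\int_r^{r+\varepsilon}h(u\wedge1)\,du$. Define
$$F\phi=q\vee(\tilde\Psi\phi+\varepsilon).$$
For $\phi\ge0$,
$$\Psi^e_\beta\phi+\varepsilon\le F\phi\le\Psi^e_\beta(\phi+\varepsilon)+q.\tag{14}$$
The map $F$ is monotone. There is a $C_F\ge1$, independent of $e$, such that $|F\phi(x)-F\phi'(x)|\le C_F\sup_{|y-x|\le\rho}|\phi(y)-\phi'(y)|$. Put $\delta=\varepsilon/(2C_F)$.

By (10), $\tilde\Psi(u\mathbf v)+\varepsilon<u\mathbf v$ in both coordinates for $\sigma\le u\le\theta$. Hence $Fq=q$. Moreover,
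$$\text{a constant }p\le\theta\text{ with }Fp=p\text{ equals }q.\tag{15}$$
To see this, consider the least $u\ge\sigma$ with $p\le u\mathbf v$. If $u>\sigma$, then $p=Fp<u\mathbf v$, contradicting minimality.

*The recursion.* Let $p\le(2,2)$ be a constant with $Fp\le p$. Following Weinberger [19], define
$$\phi_0(x)=q\vee(p-x_+),\qquad\phi_{n+1}=\phi_0\vee F\phi_n.$$
These are $\Lambda$-Lipschitz profiles between $q$ and $p$. Each equals $p$ on $(-\infty,0]$ and $q$ on a right half-line. They increase to a limit $\psi=\phi_0\vee F\psi$. By (14), $\psi$ retreats from $p$ to $p_e:=\psi(+\infty)$ with margin $\varepsilon$. On $[2,\infty)$ we have $\phi_n\le F\phi_n$ and $\psi=F\psi$. In particular $Fp_e=p_e$.

*An approximate subsolution.* Let $p_e-\delta\le p'\le p_e$. Choose $x_0\ge2$ with $\psi(x_0)\le p_e+\delta$, and then $n$ with $\phi_n(x_0+2\rho)\ge p_e-\delta$. Put $\phi=\phi_n\wedge p'$.

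On $[x_0,\infty)$ we have $\phi\ge\phi_n-2\delta$. So for $x\ge x_0+\rho$,
$$\phi(x)\le F\phi_n(x)\le F\phi(x)+\varepsilon.$$
On $(-\infty,x_0+2\rho]$ we have $\phi\ge p_e-\delta$. So for $x\le x_0+\rho$,
$$\phi(x)\le Fp_e\le F\phi(x)+\varepsilon.$$
By (14), the profile $\phi+\varepsilon$ satisfies (11) with error $\varepsilon'=\sigma v+2\varepsilon=O(\varepsilon)$. It is at most $\varepsilon'$ on a right half-line and equals $p'+\varepsilon$ on a left half-line. If $\varepsilon$ was chosen small enough, Lemma 3.2 gives:
$$\text{if }p'+\varepsilon\not\le\theta,\text{ then }\mathcal P_{\beta'}(e)\text{ contains a vector determined by }p'.\tag{16}$$

To prove (b), take $p=(2,2)$ and $p'=p_e$. All the sets $\mathcal P_{\beta'}(e)$ are empty, so $p_e\le\theta$. By (15), $p_e=q$.

To prove (a), suppose that $p_e\ge p-\delta$ for every $e$. Then $p'=p-\delta$ is admissible in all directions. Since $\bigcap_e\mathcal P_{\beta'}(e)=\emptyset$, (16) gives $p\le\theta$. So whenever $p\not\le\theta$, there is a direction $e$ in which some coordinate of $p_e\le p$ is smaller than that of $p$ by more than $\delta$.

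Start from $(2,2)$ and repeatedly replace $p$ by such a $p_e$. After finitely many steps $p\le\theta$, and then $p=q$ by (15). ∎

## 5. Erosion lemma

The result of this section is a multilevel form of Toom's stability theorem [18]; see also Bramson and Gray [3]. The hypothesis of a chain of levels is the one that Gács and Törmä [11] used in one dimension. The proof uses the hierarchy of isolated defects of Gács and Reif [10].

For $u=(z,n)\in\mathbb Z^d\times\mathbb Z$, let $\|u\|=|z|\vee|n|$, and let $\mathbb B(u,r)$ be the closed ball in this norm. Fix integers $m,M\ge1$ and nonempty sets of unit vectors $\mathcal E_j=-\mathcal E_j$, $1\le j\le m$. A *path* is a sequence of points with steps of length at most $M$, and components are defined by paths.

Let $B_1\supset\dots\supset B_m\supset B_{m+1}=\emptyset$. We say that these sets obey the *rule $(N,s)$ at $u=(z,n)$* if the following holds. Whenever $u\in B_j$ and $e\in\mathcal E_j$, there is a *parent* $(y,n-N)$ with $|y-z|\le MN$ such that
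$$(y,n-N)\in B_{j+1},\qquad\text{or}\qquad(y,n-N)\in B_j\ \text{ and }\ (y-z)\cdot e\ge sN.$$

**Lemma 5.1 (Erosion lemma).** *There are $\alpha_*>0$ and $N_1$, depending only on $d,m,M$, with the following property. Let $E$ be a random set with $P(u\in E)\le\alpha_*$ for all $u$. Suppose independent random elements are attached to the lattice points, and $\{u\in E\}$ is determined by those in $\mathbb B(u,3M)$. Then there are a set $D\supset E$ and an event $\Omega$, both determined by $E$, such that:*

*(a) $P(\Omega)\ge3/4$ and $P(u\in D)\le1/4$. On $\Omega$, $D$ misses $\mathbb B(0,N_1)$. Almost surely, all components of $D$ are finite, and the component of $u$ has diameter $o(\|u\|)$ as $\|u\|\to\infty$.*

*(b) If $B_1$ has no points with $n<0$, and the rule $(1,1)$ holds at every point outside $E$, then $B_1\subset D$.*

*(c) Let $m=1$, and let $\mathcal E_1$ be the whole sphere. Suppose the rule $(1,1)$ holds at every point outside $E$ with $n\ge1$, and $B_1$ misses $\mathbb B(0,N_1)\cap\{n\ge0\}$. Then on $\Omega$, $B_1\cap\{|z|\le n/4\}\subset D$.*

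*Proof.* Put
$$H=(6M)^m,\quad C_0=11MH,\quad C_1=2C_0H+1,\quad\ell_k=100M^2C_1\,2^k,$$
and let $N_0=1$, $N_{k+1}=\ell_kN_k$. Define $E_0=E$ and
$$E_{k+1}=\{u:\operatorname{diam}(E_k\cap\mathbb B(u,2MN_{k+1}))>10MN_k\}.$$
Let $D_k$ be the set of points within $C_0N_k$ of $E_k$, and let $D=\bigcup_kD_k$. Let $\Omega$ be the event that $E_k$ misses $\mathbb B(0,N_{k+2})$ for every $k$.

*Step 1: probabilities.* By induction, $\{u\in E_k\}$ is determined within $\mathbb B(u,3MN_k)$. Put $\alpha_k=\sup_uP(E_k\cap\mathbb B(u,N_k)\ne\emptyset)$.

Cover $\mathbb B(u,3MN_{k+1})$ by $C\ell_k^{d+1}$ balls of radius $N_k$. If $E_{k+1}$ meets $\mathbb B(u,N_{k+1})$, then $E_k$ meets two of these balls whose centers are more than $8MN_k$ apart. These two events are independent. Hence $\alpha_{k+1}\le A^{k+1}\alpha_k^2$ for a constant $A\ge1$, which gives
$$A^{k+2}\alpha_k\le(A^2\alpha_0)^{2^k}.$$
So for small $\alpha_*$,
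$$\sum_kP(E_k\cap\mathbb B(u,N_{k+2})\ne\emptyset)\le1/4\qquad\text{for every }u.$$
Since $C_0N_k\le N_{k+2}/2$, the first three claims in (a) follow.

*Step 2: components.* We claim that any path of diameter at least $N_k-1$ that avoids $\bigcup_{i\ge k}D_i$ contains a point outside $D$. This is trivial for $k=0$.

Consider such a path for $k+1$. It has a subpath $\Gamma\subset\mathbb B(u,N_{k+1})$ that starts at a point $u$ and ends at distance at least $N_{k+1}/2$ from $u$. Since $u\notin E_{k+1}$, the set $\Gamma\cap D_k$ has diameter at most $(2C_0+10M)N_k$. One endpoint of $\Gamma$ is therefore more than $2MN_k$ from this set. Following $\Gamma$ from that endpoint gives a subpath of diameter at least $N_k$ that avoids $D_k$. The claim follows by induction.

By Borel–Cantelli, almost surely for all large $k$ the set $\bigcup_{i\ge k}D_i$ misses $\mathbb B(0,N_{k+2}/2)$. Then each component of $D$ meeting $\mathbb B(0,N_{k+2}/4)$ has diameter at most $2N_k$. Since $N_k=o(N_{k+1})$, this completes (a).

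*Step 3: the rule at scale $k$.* Let $B_j^k=B_j\setminus\bigcup_{i<k}D_i$. Put $s_0=1$ and
$$s_{k+1}=s_k-(M+1)(2C_1+1)/\ell_k,$$
so that $s_k\ge1/2$ for all $k$. We show that the sets $B^k_j$ obey the rule $(N_k,s_k)$ at all points outside $E_k$. In case (c), this is asserted only at points with $n\ge N_k$.

Assume this for $k$, and write $N=N_k$. Let $u\in B_j^{k+1}\setminus E_{k+1}$ and $e\in\mathcal E_j$. We construct a chain of $\ell_k$ successive parents of $u$ at scale $k$. The chain carries a level, initially $j$, which goes up by one each time the first alternative in the rule is used. An *ordinary* step uses the direction $e$ while the level is $j$, and any allowed direction afterwards.

The chain stays in $\mathbb B(u,MN_{k+1})$, so only the points of $E_k$ in $\mathbb B(u,2MN_{k+1})$ are relevant. If there are none, we use only ordinary steps. Otherwise they all lie within $10MN$ of one of them, $o=(z_o,n_o)$. Note that $\|u-o\|>C_0N$, because $u\notin D_k$.

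To *flee* from $o$, pick a direction $e'$ allowed at the current level with $(z-z_o)\cdot e'\ge0$. This is possible because the sets of directions are symmetric. Use $e'$ until the level changes, and then pick again.

Suppose we start at distance $r$ from $o$. After $i$ steps at an unchanged level, the distance is at least
$$\max(iN/2,\ r-iMN)\ge r/(3M).$$
A step that changes the level costs at most $MN$, and there are at most $m-1$ such steps. So if $r\ge HMN$, a fleeing chain stays at distance at least $r/H$ from $o$.

Let the chain flee while it is in the slab $|n-n_o|\le C_1N$, and take ordinary steps elsewhere.

- If $u$ is in the slab, the chain stays more than $11MN$ from $o$ while fleeing, and it leaves the slab before it ends.
- If the chain enters the slab from outside, it does so at distance more than $2C_0HN$ from $o$. It then stays more than $2C_0N$ away.

So the chain never meets $E_k$, and all its steps exist. Its last point is more than $2C_0N\ge(C_0+10M)N$ from $o$, and hence is not in $D_k$.

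If the level has gone up, this last point is in $B^{k+1}_{j+1}$. If not, it is in $B_j^{k+1}$. At most $2C_1+1$ steps were spent fleeing, so the displacement along $e$ is then at least $s_{k+1}N_{k+1}$. This completes the induction.

*Step 4: conclusions.* In (b), a point of $B_1\setminus D$ would have a parent in $B_1$ at time $n-N_k$ for every $k$. This is impossible once $N_k>n$.

For (c), suppose $(z,n)\in B_1\setminus D$ and $|z|\le n/4$. If $N_{k+1}<n\le N_{k+2}$, then on $\Omega$ this point is in $B_1^k\setminus E_k$. Take its parent $(y,n-N_k)\in B_1^k$ in direction $-z/|z|$, or in any direction if $z=0$.

If $|z|\ge2M^2N_k$, then
$$|y|^2\le|z|^2-|z|N_k+M^2N_k^2\le(|z|-N_k/4)^2.$$
Otherwise $|y|\le3M^2N_k$. In both cases $|y|\le(n-N_k)/4$.

Since $B_1^k\subset B_1^{k-1}$, we can repeat this step, lowering $k$ as $n$ decreases. We arrive at a point of $B_1\cap\mathbb B(0,N_1)$ with $n\ge0$, a contradiction. ∎

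## 6. Block construction and the proof of Theorem 1

Rename the margin of the profiles $4\varepsilon$, and take $\eta,\tau,V$ from Section 2 for this $\varepsilon$. Put
$$c=\frac{\varepsilon}{\Lambda\tau},\qquad b=2+\sqrt d,\qquad A=1\vee\frac{2(b+1)}c,\qquad M=\lceil2VA+3\sqrt d\,\rceil.$$
None of these depends on $L$. Identify $(z,n)$ with the *block*
$$(Lz+[0,L)^d)\times[nAL,(n+1)AL).$$
We call the set of blocks with a given $n$ a *layer*. There are two cases.

*Advancing case.* We have the profiles of Lemma 3.3, with plateau $p$. Let $m=1$, and let $B_1$ be the set of blocks with $n\ge0$ in which $\Phi\ge p+2\varepsilon$ fails somewhere. The set $\mathcal E_1$ is $\{\pm e\}$ in part (i) and the whole sphere in part (iii).

*Retreating case.* We have the profiles of Lemma 4.1. Let $B_j$ be the set of blocks with $n\ge0$ in which $\Phi\le p_j-2\varepsilon$ fails somewhere. Then $B_{m+1}=\emptyset$. In part (iv), $\mathcal E_j=\{\pm e_j\}$. In part (ii), $m=1$, $p_1=q$, $p_2=(2,2)$, and $\mathcal E_1$ is the whole sphere.

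Let $E^{(1)}$ be the set of blocks within distance $M$ of a block that meets a bad unit cube. By Lemma 2.1, $P(u\in E^{(1)})\to0$ uniformly in $u$ as $L\to\infty$.

**Lemma 6.1.** *For large $L$, the rule $(1,1)$ holds at every $(z,n)\notin E^{(1)}$ with $n\ge1$. In the advancing case, for the full process, it holds at every point outside $E^{(1)}$.*

*Proof.* We prove the rule with $(y-z)\cdot e\ge2$ in place of $(y-z)\cdot e\ge1$, for finitely many directions. This suffices, because the stronger rule on a $1/M$-net of the sphere implies the stated rule in all directions.

Suppose $(z,n)\notin E^{(1)}$ has no parent for the level $j$ and direction $e$. We must show that it is not in $B_j$. Fix $(x,t)$ in this block, and put $t_0=(n-\frac12)AL$. For large $L$, the cone $\mathcal C$ of Lemma 2.2 meets only good cubes. Its part with $s\le t_0$ lies in blocks $(y,n-1)$ with $|y-z|\le M$. A point $x'$ of such a block with $(x'-x)\cdot e\ge bL$ has $(y-z)\cdot e\ge2$. Note also that $c(t-t_0)\ge(b+1)L$.

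In the retreating case, the absence of a parent means that on $\mathcal C\cap\{s\le t_0\}$:

- $\Phi\le p_{j+1}-2\varepsilon$ everywhere;
- $\Phi\le p_j-2\varepsilon$ where $(x'-x)\cdot e\ge bL$.

Let $\psi$ retreat from $p_{j+1}$ to $p_j$, and put
$$\psi_s(x')=\psi\bigl((x'-x)\cdot e-bL+c(s-t_0)\bigr).$$
Since $\psi=p_{j+1}$ on $(-\infty,0]$ and $\psi\ge p_j$, Lemma 2.2(a) applies. It gives $\Phi_t(x)\le\psi(L)-3\varepsilon$, which is at most $p_j-2\varepsilon$ for large $L$.

In the advancing case, translate $\psi$ so that $\psi=-4\varepsilon$ on $[0,\infty)$, and put
$$\psi_s(x')=\psi\bigl(bL-(x'-x)\cdot e-c(s-t_0)\bigr).$$
For $s\le t_0$, we have $\psi_s+2\varepsilon<0$ where $(x'-x)\cdot e<bL$. Elsewhere $\psi_s+2\varepsilon\le p+2\varepsilon\le\Phi$. Lemma 2.2(b) gives $\Phi_t(x)\ge\psi(-L)+3\varepsilon=p+3\varepsilon$ for large $L$.

For the full process the same argument works when $n=0$, because $\Phi=1\ge p+2\varepsilon$ at negative times. For $n<0$ there is nothing to prove. ∎

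For extinction we must pass from low density to no woody sites at all.

**Lemma 6.2.** *In the retreating case there is a random set $E^{(2)}$ of blocks with the following properties. Membership is determined by the marks in adjacent blocks, and $P(u\in E^{(2)})\to0$ uniformly in $u$ as $L\to\infty$. Every block with $n\ge1$ that contains a woody site lies in $E^{(2)}$ or within distance $\sqrt d$ of $B_1$.*

*Proof.* Given $(z,n)$, let $\Gamma=\prod_i[l_i,l_i')\times[t_1,t_2)$ be the union of the blocks $(y,n')$ with $\|y-z\|_\infty\le1$ and $n'\in\{n-1,n\}$. Use the marks in $\Gamma$ to run Krone's model $\xi$, with maturation rate $w=h(q^r)$. Start it from all 2's, and keep all sites outside $\Gamma$ in state 2.

Put $(z,n)\in E^{(2)}$ if $\xi$ has a woody site in this block. If no block of $\Gamma$ is in $B_1$, then $h(r_t)\le w$ throughout $\Gamma$, so $\chi\le\xi$ there. This gives the last claim.

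The probabilities $m_i(x,t)=P(\xi_t(x)=i)$ satisfy
$$m_1'\le\beta\bar m_2-(\mu+w)m_1,\qquad m_2'=wm_1-\nu m_2,$$
where $\bar m_2$ is the neighborhood average. Since $w\le\bar w$, we can choose $k$ with $\beta<k(\mu+w)$ and $kw<\nu$. Then we can choose $\alpha>0$ with
$$\beta e^\alpha-k(\mu+w)\le-\alpha k,\qquad kw-\nu\le-\alpha.$$
Let
$$g(x,t)=e^{-\alpha(t-t_1)}+\sum_i\bigl(e^{-\alpha(x_i-l_i)}+e^{-\alpha(l_i'-x_i)}\bigr).$$
Then $\partial_tg\ge-\alpha g$ and $\bar g\le e^\alpha g$. Also $g\ge1$ at time $t_1$ and outside the spatial box. Comparison for this cooperative linear system gives $(m_1,m_2)\le(kg,g)$.

In the block $(z,n)$ we have $g\le(2d+1)e^{-\alpha L}$. So the expected number of woody sites at the start of the block, plus the expected number of births in it, is $O(L^{2d+1}e^{-\alpha L})$. ∎

Let $E=E^{(1)}$ in the advancing case and $E=E^{(1)}\cup E^{(2)}$ in the retreating case. Fix $L$ so large that $P(u\in E)\le\alpha_*/2$ and Lemma 5.1 applies, the independent elements being the marks in the blocks.

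**Proof of (i).** For the full process, Lemmas 6.1 and 5.1(b) give $B_1\subset D$. Hence $P(a_t(0)\ge p^a)\ge3/4$ for every $t$. By translation invariance, $P(\chi_t(0)=2)\ge3p^a/4$. So the upper invariant measure has tree density at least $3p^a/4$. Trees die and are replaced only through saplings, so the other two types are also present. ∎

**Proof of (iii).** On $\Omega$, the set $B_1$ of the full process misses $\mathbb B(0,N_1)$. Start instead with 2's on a ball of radius $R$ and 0's elsewhere. By finite speed of propagation, if $R$ is large then with probability at least $1/2$ the event $\Omega$ occurs and the hypothesis of Lemma 5.1(c) holds.

In that case $(0,n)\in B_1$ implies $(0,n)\in D$. The components of $D$ are finite, so $(0,n)\notin B_1$ for infinitely many $n$. There are therefore trees at arbitrarily late times.

If $h(0)>0$, a ball of trees can be produced with positive probability from one woody site, which gives the last claim. ∎

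For the two remaining parts, note that a birth requires a tree in the neighborhood. So each woody site has an *ancestral line* of woody space-time points going back to time 0, with spatial jumps in $[-1,1]^d$. By Lemma 6.2, the part of such a line in the layers $n\ge1$ is followed, to within $\sqrt d$ in block units, by a path in $B_1\cup E$.

**Proof of (iv).** Start from a finite set. The set $Z=B_1\cap\{n=0\}$ is almost surely finite, since $\Phi=0\le q-2\varepsilon$ far from the woody sites.

Let $E'$ be an independent Bernoulli set of density $\alpha_*/2$, and apply Lemma 5.1 to $E\cup E'$. On $\{Z\subset E'\}$, the rule holds at every point outside $E\cup E'$. By Lemma 5.1(a) and (b), all components of $B_1\cup E$ are then finite, almost surely. This last property depends only on the marks, and $P(Z\subset E'\mid\text{marks})>0$. So it holds almost surely.

Only finitely many blocks of layer 1 contain woody sites. If the process survived, ancestral lines through these blocks would reach arbitrarily high layers. Some component of $B_1\cup E$ would then be infinite. Hence the process dies out. ∎

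**Proof of (ii).** Let $\mathcal A$ be the event that each site is 0 at all large times. Suppose first that $\chi_0=0$ on a ball of radius $R$ about the origin. If $R$ is large, then whatever the rest of $\chi_0$, with probability at least $1/2$ the event $\Omega$ occurs and the hypothesis of Lemma 5.1(c) holds.

Work on this event, and suppose that a fixed site is woody in layer $n$, with $n$ large. Follow its ancestral line back until it has moved a distance $n/10$ in block units. We obtain a path in $B_1\cup E$ that starts a bounded distance from $(0,n)$, has diameter at least $n/20$, and stays in the cone of Lemma 5.1(c). This path lies in $D$. By Lemma 5.1(a), that can happen for only finitely many $n$. So $P(\mathcal A)\ge1/2$.

Now let $\chi_0$ be arbitrary. Almost surely there is a ball of radius $R$ in which, during $[0,1]$, every site has a mark of the first kind and no birth mark. This ball is empty at time 1. By the Markov property and translation invariance, $P(\mathcal A)\ge1/2$ for every initial configuration. Hence $P(\mathcal A\mid\mathcal F_t)\ge1/2$ for all $t$, and Lévy's 0–1 law gives $P(\mathcal A)=1$. ∎

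The inequality $\beta_s\le\beta_f$ is immediate from (3), and $\beta_f\le\beta_{\rm lin}$ is Lemma 3.1. The convergence of the critical values follows from (i)–(iv) and monotonicity in $\beta$. This completes the proof of Theorem 1.

## 7. Proof of Theorem 2

Fixing the point where a step nonlinearity switches is a device used by Amari [1] for neural fields. Let $\beta<\beta_{\rm lin}$. Iterating (4) from $a\equiv1$ gives a decreasing sequence of functions, with limit $a_{\beta,e}$. This limit is continuous, nonincreasing in $x$ and nondecreasing in $\beta$, and it dominates every subsolution of (4).

Its limits at $\mp\infty$ are fixed points of the concave maps $\mathsf T(\beta\,\cdot,\omega_0)$ and $\mathsf T(\beta\,\cdot,\omega_1)$, respectively. So $a_{\beta,e}(+\infty)=0$, and $a_{\beta,e}(-\infty)=T_*$ unless $a_{\beta,e}\equiv0$.

*Proof of (a).* Suppose $\Delta_\beta(e)>\delta_0$, and put $r=K_e*\mathsf U(\beta a_{\beta,e},w)$. Then $r>\delta_0$ on $(-\infty,0]$, so $h(r)\ge w$. Therefore $(a_{\beta,e},r)\le\Psi^e_\beta(a_{\beta,e},r)$. Hence $\mathcal P_\beta(e)$ contains $\pi(\beta T_*,\omega_0)$, which does not depend on $e$.

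Conversely, let $(a,r)$ be a profile as in the definition of $\mathcal P_\beta(e)$, with plateau $p\ne0$. If $p^r\le\delta_0$, then $p^a\le\mathsf T(\beta p^a,\omega_1)$, which forces $p=0$. So $p^r>\delta_0$.

Translate so that $r>\delta_0$ on $(-\infty,0)$ and $r\le\delta_0$ on $(0,\infty)$. Then $a$ is a subsolution of (4), so $a\le a_{\beta,e}$. Letting $x\uparrow0$ in
$$\delta_0<r(x)\le\bigl(K_e*\mathsf U(\beta a_{\beta,e},w)\bigr)(x)$$
gives $\Delta_\beta(e)\ge\delta_0$. By (8), $\Delta_{\beta'}(e)>\delta_0$ for all $\beta'\in(\beta,\beta_{\rm lin})$.

Thus $\mathcal P_\beta(e)$ is empty for $\beta<\beta(e)$, and it contains $\pi(\beta T_*,\omega_0)$ for $\beta(e)<\beta<\beta_{\rm lin}$. Together with $\beta_f\le\beta_{\rm lin}$, this proves (a). ∎

*Proof of (b).* Construct $\sigma f_+$ as in Lemma 3.1, with $\omega_0$ in place of $h(0)$, and translate it so that its support lies in $(-\infty,0)$. It is a nonzero subsolution of (4). So $a=a_{\beta,e}$ decreases from $T_*$ to 0, and so does $T=\mathsf T(\beta a,w)$.

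We now use the identity that determines the sign of the wave speed in scalar convolution equations, as in [7]. Since $a=J_e*T$ and $J_e$ is even, Fubini's theorem gives $\int T\,da=\int a\,dT$. By integration by parts, the sum of these two integrals is $-T_*^2$. Hence $-\int T\,da=T_*^2/2$.

Split this integral at $x=0$ and change variables. The result is (5), with $a(0)$ in place of $a^\circ$. The left side of (5) is strictly decreasing in $a^\circ$. It exceeds $T_*^2/2$ at $a^\circ=0$ and is less than $T_*^2/2$ at $a^\circ=T_*$. So the root is unique, and $a(0)=a^\circ$ for every $d$ and $e$.

Let $X$ be uniform on $[-1,1]^d$ and put $Y=X\cdot e$. Then $\Delta_\beta(e)$ is the mean of $\mathsf U(\beta a(\kappa Y),w(\kappa Y))$. The variable $Y$ is symmetric and has no atoms, and $a\ge a^\circ$ on $(-\infty,0)$. This gives the lower bound, and dominated convergence gives the two limits. For the second limit we use
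$$\mathsf T(\beta a,\omega_0)=R_0\,a\,(1-\mathsf U(\beta a,\omega_0)),\tag{17}$$
which shows that $\mathsf U(\beta T_*,\omega_0)=1-1/R_0$. ∎

*Proof of (c).* Take $\omega_1=0$. The root $a^\circ$ is continuous in $\beta$, so the hypothesis also holds at some $\beta'<\beta$. By (a) and (b), $\beta_f\le\beta'$. Increasing $\omega_1$ increases $\Psi$, and so cannot increase $\beta_f$.

Finally, (4), (9) and continuity give $a^\circ\ge\frac12\mathsf T(\beta a^\circ,\omega_0)$. By (17), $\mathsf U(\beta a^\circ,\omega_0)\ge1-2/R_0$. ∎

## 8. Proof of Theorem 3

First consider a step function with $\omega_1=0$, and let $R_0>1$. Then $\mathsf T(\beta a_{\beta,e},w)$ is positive exactly on $(-\infty,0)$. The support of $J_e$ is $[-\|e\|_1,\|e\|_1]$, so $a_{\beta,e}$ is positive exactly on $(-\infty,\|e\|_1)$. As $\beta\to\infty$, the function $\mathsf U(\beta a_{\beta,e},w)$ increases to the indicator of this half-line. Therefore
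$$\Delta_\beta(e)\uparrow P(\kappa X\cdot e<\|e\|_1).$$
For $e'=(1,0,\dots,0)$ and $e''=(1,1,0,\dots,0)/\sqrt2$, these limits are
$$P(X_1<1/\kappa)=\frac12+\frac1{2\kappa}<\delta_1,\qquad P(X_1+X_2<2/\kappa)=1-\frac12\Bigl(1-\frac1\kappa\Bigr)^2>\delta_2.$$

Choose $\beta_1$ with $\Delta_{\beta_1}(e'')>\delta_2$. Any $h$ as in the theorem dominates the step function with values $0,\omega_0$ and threshold $\delta_2$. By Theorem 2(a) and monotonicity in $h$, $\beta_s\le\beta_1$. Also $\beta_s\ge\nu$, since $\mathsf T(\beta a,w)\le\beta a/\nu$.

Now fix $\beta=N\beta_1$ and let $\omega_1\downarrow0$. Then $\beta_{\rm lin}\to\infty$, and the largest solutions of (4) decrease to a solution of (4) with $\omega_1=0$. So $\Delta_\beta(e')<\delta_1$ for small $\omega_1>0$.

By Theorem 2(a), the step function with values $\omega_1,\omega_0$ and threshold $\delta_1$ has $\beta_f\ge N\beta_1$. This step function dominates $h$. Hence $h$ also has $\beta_f\ge N\beta_1\ge N\beta_s$. ∎
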